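\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\defined}{\triangleq}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\etal}{\textit{et al.}}

\title{A Short Proof of the Chi-Square Privacy-Utility Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disclosing a randomized version of useful data also leaks information about any private variable correlated with it. For utility and leakage measured by chi-square information, Wang, Vo, Calmon, M\'edard, Duffy, and Varia placed the best privacy-utility trade-off (PUT) between a straight line and a piecewise linear function of the principal inertia components. We give a short, self-contained proof of both bounds. By Parseval's identity, utility and leakage are two weighted sums of the same explained variances. Each of these variances lies between zero and one, which gives the upper bound. An erasure channel makes them all equal, which gives the lower bound. The argument needs no trace identities, no spectral decomposition of the privacy mechanism, and no concavity or attainment of the trade-off. It also identifies the breakpoints at which the upper bound is achievable.
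\end{abstract}

\section{Introduction}

A person who hands data to an analyst usually wants some inferences to succeed and others to fail. A purchase history, for instance, should support good recommendations without exposing a medical condition. Randomizing the data before its release hinders both kinds of inference, and the privacy-utility trade-off (PUT) describes how well the two can be separated.

Wang \etal~\cite{wang2019} studied this question for mean-squared estimation. Their main result \cite[Theorem~2]{wang2019} bounds the best PUT under $\chi^2$-information from both sides, in terms of the \textit{principal inertia components} (PICs) of the private and useful variables. The purpose of this paper is to prove that theorem, at full strength, by a simpler argument. The rest of this section outlines the argument, compares it with earlier work, and fixes notation.

\subsection{Overview and Main Contributions}

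Let $S$ be the private variable and $X$ the useful variable. The disclosed variable $Y$ is drawn from a \textit{privacy-assuring mapping} $P_{Y|X}$, so that $S\to X\to Y$ is a Markov chain. The utility of the mapping is $\chi^2(X;Y)$ and its leakage is $\chi^2(S;Y)$.

\subsubsection*{Bounds on the PUT}
Let $\lambda_i$ be the PICs of $P_{S,X}$ and $g_i$ the principal functions of $X$ (Section~\ref{sec:pic}). Let $a_i\in[0,1]$ be the fraction of the variance of $g_i(X)$ that $Y$ explains. Parseval's identity, applied once to $X$ and once to $S$, gives
\[
\text{utility}=\sum_i a_i,\qquad \text{leakage}=\sum_i\lambda_i a_i .
\]
The upper bound in Theorem~\ref{thm:main} is defined as the largest value of the first sum under a budget on the second, so it follows at once. The lower bound is the case in which all the $a_i$ are equal. The complete proof occupies Appendices~\ref{app:pic} and~\ref{app:main}.

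\subsubsection*{Achievability of the Upper Bound}
The same two sums recover the high-privacy achievability result of \cite[Theorem~3]{wang2019} (Corollary~\ref{cor:high}). They also give an exact test for whether a breakpoint of the upper bound is achievable (Corollary~\ref{cor:break}). Neither corollary is needed for Theorem~\ref{thm:main}.

\subsection{Related Work}

The closest work is the original proof in \cite{wang2019}. For the upper bound, it first converts utility and leakage into traces of matrix products. It then takes singular value decompositions of the normalized matrices of both $P_{S,X}$ and $P_{X,Y}$, bounds diagonal entries through the orthogonal matrix relating the two decompositions, and treats the leading singular vectors separately. For the lower bound, it proves that the trade-off function is concave by mixing two optimal mappings, whose existence is taken from \cite{witsenhausen1975,hsu2018}. Wang \etal\ also remark that the upper bound can be derived from an eigenvalue inequality for products of positive semidefinite matrices \cite{wangzhang1992}. We know of no other proof.

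The plan of exhibiting a feasible point of a linear program is due to \cite{wang2019}, and our $a_i$ are equal to the diagonal entries that appear there. The simplification comes from working with them as explained variances. The constraint $0\le a_i\le1$ is then Jensen's inequality, and the same formulas deliver the lower bound. Of the steps listed above, only the decomposition of $P_{S,X}$ remains, and that one defines the quantities in the statement.

The tools we use are not new. Principal functions go back to Hirschfeld \cite{hirschfeld1935}; see Calmon \etal~\cite{calmon2017} for a modern account. Expanding $\chi^2$-information in orthonormal functions is classical, as in Lancaster \cite{lancaster1958}, and the version with indicator functions is used for privacy by Zamani \etal~\cite{zamani2026}. Zhao \etal~\cite{zhao2022} describe the trade-off between accuracy and invariance through variances of conditional expectations. Asoodeh \etal~\cite{asoodeh2016} use the erasure channel to achieve the analogous lower bound for mutual information. Finally, the PUT considered here is studied as the ``estimation privacy funnel'' by Hsu \etal~\cite{hsu2018}, and tightness of the upper bound at small leakage is revisited by Zamani \etal~\cite{zamani2021}.

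\subsection{Notation}

Random variables have finite supports, written $\calS$, $\calX$, and so on. We set
\[
m\defined|\calX|-1,\qquad n\defined|\calS|-1,\qquad d\defined\min\{m,n\},\qquad P_{X\min}\defined\min_{x\in\calX}P_X(x).
\]
Real functions on the support $\calU$ of a random variable $U$ carry the inner product $\EE{h(U)h'(U)}$, and $\|W\|_2\defined\EE{W^2}^{1/2}$. We write $\mmse(W|V)\defined\|W-\EE{W|V}\|_2^2$. The \textit{$\chi^2$-information} is
\begin{equation}\label{eq:chi}
\chi^2(U;V)\defined\EE{\frac{P_{U,V}(U,V)}{P_U(U)P_V(V)}}-1
=\EE{\sum_{u\in\calU}\frac{P_{U|V}(u|V)^2}{P_U(u)}}-1 .
\end{equation}

\section{Principal Inertia Components}\label{sec:pic}

We recall the PICs and two classical facts. Both facts are proved in the appendix, so the argument depends on no cited result.

\begin{defn}[{cf.\ \cite[Definition~1]{calmon2017}}]\label{def:pic}
Start from the constant functions $f_0=1$ on $\calS$ and $g_0=1$ on $\calX$. For $i=1,\dots,d$, choose $(f_i,g_i)$ to maximize $\EE{f(S)g(X)}$ over unit-norm functions $f$ orthogonal to $f_0,\dots,f_{i-1}$ and $g$ orthogonal to $g_0,\dots,g_{i-1}$. The \textit{PICs} of $P_{S,X}$ are
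\[
\lambda_i=\lambda_i(S;X)\defined\EE{f_i(S)g_i(X)}^2 .
\]
Extend the chosen functions to orthonormal bases $f_0,\dots,f_n$ and $g_0,\dots,g_m$, called the \textit{principal functions}, and put $\lambda_i\defined0$ for $i>d$.
\end{defn}

Each maximum is nonnegative, because $f$ may be replaced by $-f$, and $1\ge\lambda_1\ge\lambda_2\ge\dots\ge0$. The first fact says that the principal functions diagonalize conditional expectation.

\begin{lem}\label{lem:diag}
$\EE{f_i(S)|X}=\sqrt{\lambda_i}\,g_i(X)$ for $1\le i\le d$, and $\EE{f_i(S)|X}=0$ for $d<i\le n$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:diag}.
\end{proof}

The second fact expresses $\chi^2$-information as a total explained variance. It holds in \textit{every} orthonormal basis containing the constant function, so the basis need not be adapted to the observed variable.

\begin{lem}\label{lem:parseval}
If $h_0=1,h_1,\dots,h_k$ is an orthonormal basis of the functions on $\calU$, then, for every $V$,
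\[
\chi^2(U;V)=\sum_{i=1}^k\big\|\EE{h_i(U)|V}\big\|_2^2 .
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:parseval}.
\end{proof}

\section{Aggregate PUTs: Bounds from Explained Variances}\label{sec:put}

We first define the trade-off function and the linear program that bounds it.

\begin{defn}[{\cite[Definitions~4 and~5]{wang2019}}]\label{def:FG}
For $0\le\epsilon\le\chi^2(S;X)$, let
\begin{align*}
F_{\chi^2}(\epsilon;P_{S,X})&\defined\sup\big\{\chi^2(X;Y)\ \big|\ S\to X\to Y,\ \chi^2(S;Y)\le\epsilon\big\},\\
G^m_\epsilon(\lambda_1,\dots,\lambda_d)&\defined\max\Big\{\sum_{i=1}^m a_i\ \Big|\ (a_1,\dots,a_m)\in[0,1]^m,\ \sum_{i=1}^d\lambda_ia_i\le\epsilon\Big\}.
\end{align*}
\end{defn}

If $\chi^2(S;X)=0$, then $\epsilon=0$ and both quantities equal $m$ (take $Y=X$). The ratio in the next theorem is undefined in this trivial case, so we assume $\chi^2(S;X)>0$ from now on.

\begin{thm}[{\cite[Theorem~2]{wang2019}}]\label{thm:main}
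For every $\epsilon\in[0,\chi^2(S;X)]$,
\[
\frac{|\calX|-1}{\chi^2(S;X)}\,\epsilon\ \le\ F_{\chi^2}(\epsilon;P_{S,X})\ \le\ G^{|\calX|-1}_\epsilon\big(\lambda_1(S;X),\dots,\lambda_d(S;X)\big).
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{rem}
The proof never uses that $Y$ has finite support. With $\chi^2$-information defined by the last expression in \eqref{eq:chi}, the theorem holds verbatim for arbitrary output alphabets.
\end{rem}

The proof summarizes a mapping $P_{Y|X}$ by its \textit{profile} $(a_1,\dots,a_m)$, where
\begin{equation}\label{eq:profile}
a_i\defined\big\|\EE{g_i(X)|Y}\big\|_2^2=1-\mmse(g_i(X)|Y).
\end{equation}
Revealing a fraction $a_i$ of the $i$-th principal function earns utility $a_i$ and costs leakage $\lambda_ia_i$. The lower bound spends the budget by revealing the same fraction of every function, while the upper bound reveals the cheapest functions first. For a small budget, only the cheapest function is involved, and the required profile can be realized.

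\begin{cor}[{cf.\ \cite[Theorem~3]{wang2019}}]\label{cor:high}
Suppose $\lambda_m>0$. For each $q\in[0,P_{X\min}]$, there is a binary $Y$ with $S\to X\to Y$, $\chi^2(X;Y)=q$, and $\chi^2(S;Y)=q\lambda_m$. Hence the upper bound in Theorem~\ref{thm:main} is tight for $\epsilon\le P_{X\min}\lambda_m$.
\end{cor}
\begin{proof}
See Appendix~\ref{app:high}.
\end{proof}

At a breakpoint of the upper bound, some principal functions must be fully revealed and the rest fully hidden. Wang \etal\ point out that a mapping with this behavior need not exist. The next corollary, which we have not found in the literature, says when it does.

\begin{cor}\label{cor:break}
Let $1\le k<m$ satisfy $\lambda_k>\lambda_{k+1}$, and put $\epsilon_k\defined\sum_{i>k}\lambda_i$. Then $G^m_{\epsilon_k}(\lambda_1,\dots,\lambda_d)=m-k$. A mapping with leakage at most $\epsilon_k$ and utility $m-k$ exists if and only if
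\[
Z\defined\big(g_{k+1}(X),\dots,g_m(X)\big)
\]
takes exactly $m-k+1$ values. In that case, $Y=Z$ is such a mapping.
\end{cor}
\begin{proof}
See Appendix~\ref{app:break}.
\end{proof}

\section{Conclusion}

We reproved the bounds of Wang \etal\ on the $\chi^2$-privacy-utility function by writing utility and leakage as linear functions of one vector of explained variances. The upper bound states that this vector lies in the unit cube, and the lower bound states that the diagonal of the cube is achievable.

\appendix

\section{Proofs from Section~\ref{sec:pic}}\label{app:pic}

\subsection{Lemma~\ref{lem:diag}}\label{app:diag}
\begin{proof}
Let $c_{ij}\defined\EE{f_i(S)g_j(X)}$, so that $\EE{f_i(S)|X}=\sum_{j=0}^m c_{ij}g_j(X)$ and $c_{ii}=\sqrt{\lambda_i}$ for $1\le i\le d$. It suffices to show that $c_{ij}=0$ for $i\ne j$. By symmetry, take $i<j$, which forces $i\le d$. If $i=0$, then $c_{0j}=\EE{g_j(X)}=0$. If $i\ge1$ and $c_{ij}\ne0$, then replacing $g_i$ by the normalization of $c_{ii}g_i+c_{ij}g_j$ would raise the $i$-th maximum in Definition~\ref{def:pic} from $c_{ii}$ to $(c_{ii}^2+c_{ij}^2)^{1/2}$, which is impossible.
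\end{proof}

\subsection{Lemma~\ref{lem:parseval}}\label{app:parseval}
\begin{proof}
Fix $v$. The inner product of $u\mapsto P_{U|V}(u|v)/P_U(u)$ with $h_i$ is $\EE{h_i(U)|V=v}$. By Parseval's identity,
\[
\sum_{u\in\calU}\frac{P_{U|V}(u|v)^2}{P_U(u)}=1+\sum_{i=1}^k\EE{h_i(U)|V=v}^2 .
\]
Average over $v$ and use \eqref{eq:chi}.
\end{proof}

\section{Proofs from Section~\ref{sec:put}}

\subsection{Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
Let $S\to X\to Y$ and $a_i=\|\EE{g_i(X)|Y}\|_2^2$. By Jensen's inequality, $0\le a_i\le\|g_i(X)\|_2^2=1$. By the Markov property and Lemma~\ref{lem:diag},
\[
\EE{f_i(S)|Y}=\EE{\,\EE{f_i(S)|X}\,\middle|\,Y}=\sqrt{\lambda_i}\,\EE{g_i(X)|Y}\qquad(1\le i\le d),
\]
and $\EE{f_i(S)|Y}=0$ for $i>d$. Lemma~\ref{lem:parseval}, applied to the bases $(g_i)$ and $(f_i)$, now gives
\begin{equation}\label{eq:key}
\chi^2(X;Y)=\sum_{i=1}^m a_i,\qquad \chi^2(S;Y)=\sum_{i=1}^d\lambda_ia_i .
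\end{equation}

\textit{Upper bound.} If $\chi^2(S;Y)\le\epsilon$, then $(a_1,\dots,a_m)$ is feasible for the program defining $G^m_\epsilon$, and its objective value is $\chi^2(X;Y)$.

\textit{Lower bound.} Toss a coin independent of $(S,X)$. Let $Y=X$ with probability $p$, and otherwise let $Y$ be a symbol $e\notin\calX$. For $i\ge1$, $\EE{g_i(X)|Y}$ equals $g_i(X)$ when $Y\ne e$ and $0$ when $Y=e$, so $a_i=p$. By \eqref{eq:key}, the utility is $pm$ and the leakage is $p\sum_i\lambda_i$. The case $p=1$ shows that $\sum_i\lambda_i=\chi^2(S;X)$. Take $p=\epsilon/\chi^2(S;X)$.
\end{proof}

\subsection{Corollary~\ref{cor:high}}\label{app:high}
\begin{proof}
We use the mapping of \cite{wang2019}. Since $P_X(x)g_m(x)^2\le1$, we have $|\sqrt q\,g_m(x)|\le1$ for all $x$, so we may draw $Y\in\{-1,1\}$ from $X$ with $\EE{Y|X}=\sqrt q\,g_m(X)$. Then $Y$ is uniform, and every zero-mean function of $Y$ is a multiple of $Y$. Hence, for $i\ge1$,
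\[
\EE{g_i(X)|Y}=\EE{g_i(X)Y}\,Y=\sqrt q\;\EE{g_i(X)g_m(X)}\,Y .
\]
The profile is therefore $(0,\dots,0,q)$, and \eqref{eq:key} gives the stated utility and leakage. Finally, $\lambda_i\ge\lambda_m$ for $i\le m$ implies $G^m_\epsilon\le\epsilon/\lambda_m$, and this value is attained with $q=\epsilon/\lambda_m$.
\end{proof}

\subsection{Corollary~\ref{cor:break}}\label{app:break}
\begin{proof}
Let $a^*_i=0$ for $i\le k$ and $a^*_i=1$ for $i>k$, and fix $t\in(\lambda_{k+1},\lambda_k)$. If $a\in[0,1]^m$ satisfies $\sum_i\lambda_ia_i\le\epsilon_k$ and $\sum_ia_i\ge m-k$, then
\[
\sum_{i=1}^m(\lambda_i-t)(a_i-a_i^*)\le0 .
\]
Every term is nonnegative, so $a=a^*$. Thus $G^m_{\epsilon_k}=m-k$, and the mappings in question are exactly those with profile $a^*$.

Suppose that $Y$ has profile $a^*$. By \eqref{eq:profile}, $g_i(X)$ is a function of $Y$ for each $i>k$, and hence so is $Z$. For $1\le i\le k$, it follows that $\EE{g_i(X)|Z}=\EE{\EE{g_i(X)|Y}|Z}=0$. The last $m-k$ entries of the profile of $Z$ always equal $1$, so $Z$ also has profile $a^*$.

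It remains to decide when $Z$ has profile $a^*$. By \eqref{eq:key}, this happens exactly when $\chi^2(X;Z)=m-k$. Since $Z$ is a function of $X$, \eqref{eq:chi} gives $\chi^2(X;Z)=\EE{1/P_Z(Z)}-1=|\mathcal{Z}|-1$, which completes the proof.
\end{proof}

\end{document}
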